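\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IV}{\mathcal I_{\mathcal V}}
\newcommand{\IQ}{\mathcal I_{\mathcal Q}}
\newcommand{\muV}{\mu_{\mathcal V}}
\newcommand{\muQ}{\mu_{\mathcal Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\bN}{\boldsymbol{\mathcal N}}
\newcommand{\bE}{\boldsymbol{\mathcal E}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gap}{Gap}

\title[Multirate Primal-Dual Methods]{Optimal Multirate Primal-Dual Methods for
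Nonlinear Saddle Point Systems with Coupling of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first-order complexity of smooth convex-concave saddle point systems with
bilinear coupling is determined under a quadratic growth condition that is
equivalent to a global error bound. No strong convexity, rank condition or
uniqueness is required. An accelerated flow is discretized explicitly on three
time grids, one for each gradient and one for the coupling matrix, and is applied
to a lifted system. The resulting method recovers the three separate oracle bounds
of Kovalev and Borodich on a larger class, and it lowers the number of
matrix-vector products by using the smallest nonzero singular value of the
coupling. For strongly convex-strongly concave problems with condition numbers
$\kappa$ and a singular coupling, the gain can be a factor $\sqrt\kappa$. Without
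any growth condition, the same construction gives the rate $O(1/N^2)$. Matching
lower bounds are proved for arbitrary randomized algorithms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}
This paper is about the cost of solving
\begin{equation}\label{eq:problem}
\min_{u\in\mathbb R^m}\max_{p\in\mathbb R^n}\ \mathcal L(u,p)=f(u)-g(p)+(Bu,p),
\end{equation}
where $f$ and $g$ are convex and smooth and $B$ may have any rank. We count
separately the evaluations of $\nabla f$, the evaluations of $\nabla g$, and the
products with $B$ or $B^\top$.

Choose symmetric positive definite (SPD) matrices $T_{\mathcal U},T_{\mathcal P}$
in whose norms $\nabla f,\nabla g$ are $1$-Lipschitz. In the variables
$T_{\mathcal U}^{1/2}u$, $T_{\mathcal P}^{1/2}p$ both matrices become identities,
and we work in these variables throughout. The simplest choice is $L_fI$ and
$L_gI$, with $L_f,L_g$ the Euclidean Lipschitz constants; it replaces $B$ by
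$B/\sqrt{L_fL_g}$. Our standing assumption is then:
\begin{itemize}
\item[(A1)] $f$ and $g$ are convex with $1$-Lipschitz gradients, $\|B\|\le L_B$
with $L_B>0$, and the set $X^*$ of saddle points is nonempty.
\end{itemize}

Chen and Wei~\cite{CW} showed that linear convergence is governed by the functions
\[
f_B(u)=f(u)+\tfrac12\|Bu\|^2,\qquad g_B(p)=g(p)+\tfrac12\|B^\top p\|^2 .
\]
For strongly convex $f$ and surjective $B$, their transformed primal-dual
iteration of Gauss-Seidel type has the rate $(1+c/\kappa)^{-1}$, where $\kappa$ is
a combined condition number \cite[Theorem~4.6]{CW}. If only $f_B$ and $g_B$ are
strongly convex, their explicit symmetric iteration has the rate $1-c/\kappa^2$.

Optimal methods are known when $f$ and $g$ are both strongly convex
\cite{AGSS,KGR,ZHZ}, and for strongly convex minimization under affine constraints
\cite{ATPD,SCKR}; see also \cite{LG} for strongly convex $f$ and surjective $B$.
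The strongest general result we know is that of Kovalev and Borodich~\cite{KB},
extended to H\"older gradients in~\cite{NG}. Let $\mu_f,\mu_g\ge0$ be the
convexity constants of $f,g$, and suppose that
\begin{equation}\label{eq:delta}
\delta_f=\mu_f+\lambda_{\min}(B^\top B)>0,\qquad
\delta_g=\mu_g+\lambda_{\min}(BB^\top)>0 .
\end{equation}
The smallest positive eigenvalue may be used in $\delta_f$ only if all values of
$\nabla f$ lie in the range of $B^\top$, and similarly for $\delta_g$. With
$\delta_f,\delta_g\le 1$, the three counts in \cite{KB} are of order
\begin{equation}\label{eq:KB}
\delta_f^{-1/2},\qquad \delta_g^{-1/2},\qquad L_B(\delta_f\delta_g)^{-1/2},
\end{equation}
times $\log(1/\epsilon)$. In terms of these parameters they are optimal among
methods satisfying a linear span assumption.

Two things are left open. First, \eqref{eq:delta} does not cover the class of
\cite{CW}: it can fail when $f$ is strongly convex only on $\ker B$. Second, if
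$B$ and $B^\top$ both have kernels, then \eqref{eq:KB} in general ignores how well
$B$ is conditioned on its range. We address both points. The solution set is a
product $X^*=U^*\times P^*$ (Lemma~\ref{lem:solutions}). Writing $D$ for the
Bregman divergence, we use the following conditions.
\begin{itemize}
\item[(A2)] There are $\muV,\muQ\in(0,1]$ such that, for all $u$ and $p$,
\[
D_{f_B}(u,u^*)\ge\frac{\muV}{2}\dist(u,U^*)^2,\qquad
D_{g_B}(p,p^*)\ge\frac{\muQ}{2}\dist(p,P^*)^2 .
\]
\item[(A3)] $B$ has no singular value in $(0,\sigma)$, where $0\le\sigma\le L_B$.
\end{itemize}
Condition (A2) follows from the hypotheses of \cite{CW} and from those of
\cite{KB}, and it holds for every solvable linear system of the form
\eqref{eq:problem}. Condition (A3) excludes no matrix: one may take $\sigma=0$, or
the smallest nonzero singular value. Let $\mu_{\min}$ and $\mu_{\max}$ be the
smaller and the larger of $\muV,\muQ$, and put
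\begin{equation}\label{eq:K}
K_f=\frac1{\sqrt{\muV}},\qquad K_g=\frac1{\sqrt{\muQ}},\qquad
K_B=\frac{L_B}{\sqrt{\mu_{\min}\max\{\mu_{\max},\sigma^2\}}} .
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\muV,\muQ,\sigma,L_B$, and consider the problems, of all dimensions, that
satisfy {\rm (A1)--(A3)}. Let $\chi=\sqrt{(\mu_{\max}+\sigma^2)/\mu_{\min}}$.
\begin{itemize}
\item[(i)] There is an explicit deterministic method whose iterates
$x^k=(u^k,p^k)$ satisfy
\[
\dist(x^k,X^*)\le 2^{-k}\chi\,\dist(x^0,X^*).
\]
The passage from $x^k$ to $x^{k+1}$ takes at most $\lceil24K_f\rceil$ evaluations
of $\nabla f$, $\lceil24K_g\rceil$ evaluations of $\nabla g$, and
$4\lceil504K_B\rceil$ products with $B$ or $B^\top$.
\item[(ii)] Let $i\in\{f,g,B\}$ and $0<\epsilon<1$. Suppose that a randomized
algorithm makes at most $N$ calls of type $i$ and any finite number of other
calls. If on every problem it returns, with probability at least $1/2$, a point
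$x$ with $\dist(x,X^*)\le\epsilon\dist(x^0,X^*)$, then
\[
N+1\ge\frac{K_i-2}{4}\,\ln\frac1\epsilon .
\]
\end{itemize}
\end{theorem}

Thus for $\epsilon\le\min\{1/2,1/\chi\}$, and $K_i$ above an absolute constant,
the complexity for oracle $i$ is $\Theta(K_i\log(1/\epsilon))$. One method attains
all three bounds.

\subsection{Flows}
Write $x=(u,p)$, $F(x)=f(u)+g(p)$ and
$\cN=\left(\begin{smallmatrix}0&B^\top\\-B&0\end{smallmatrix}\right)$.
For an SPD matrix $M=\diag(\IV,\IQ)$ we use the flow
\begin{equation}\label{eq:flow}
(tx)'=y,\qquad 2My'=-\nabla F(x)-\cN y,\qquad x(0)=y(0)=x^0 .
\end{equation}
For $\cN=0$ this is the ODE of Su, Boyd and Cand\`es~\cite{SBC} after a change of
time. Evaluating the gradient at $x$ and the skew-symmetric part at $y$ is the
splitting of~\cite{AGSS}. The transformation of \cite{CW} does not appear in the
vector field. We use it only in the analysis, to choose the point at which the
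primal-dual gap is tested.

\subsection{Schemes}
We discretize \eqref{eq:flow} on three unrelated time grids and restart it after
a fixed time. This proves Theorem~\ref{thm:main}(i) when $\sigma^2\le\mu_{\max}$.
For larger $\sigma$ we introduce copies $\xi,\eta$ of $u,p$ and apply the same
scheme to the lifted Lagrangian
\begin{equation}\label{eq:lift}
\min_{u,\xi}\max_{p,\eta}\ f(u)-g(p)+(Bu,\eta)+(B\xi,p)-(B\xi,\eta).
\end{equation}
The product $\muV\muQ$ enters the usual bound because $B$ couples two badly
conditioned variables. In \eqref{eq:lift} each of them is coupled only to a copy.
The copies matter only modulo $\ker B$ and $\ker B^\top$, so their growth constant
is of order $\sigma^2$.

Several ingredients have precedents. Calling oracles at different frequencies is
the idea of gradient sliding \cite{Lan}, and a primal-dual method with several
time scales is given in \cite{ZJ}. The recursive sliding method of \cite{KB}
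satisfies a gap estimate of the same order as our Theorem~\ref{thm:gap}; our scheme
has no nested loops and keeps the proofs self-contained. Restarting under growth
of a smoothed gap is studied in \cite{Fercoq,LY}, and Lemma~\ref{lem:test} is an
estimate of that kind. Other growth conditions are treated in \cite{MJH}.

\subsection{Contribution}
To our knowledge the following results are new.
\begin{itemize}
\item \emph{A larger class.} The three bounds \eqref{eq:KB} hold under (A2) alone,
with $\muV,\muQ$ in place of $\delta_f,\delta_g$.

\item \emph{Fewer products.} For $\sigma^2>\mu_{\max}$ the matrix-vector count
drops from $L_BK_fK_g$ to $(L_B/\sigma)\max\{K_f,K_g\}$. For example, let
$\mu_f=\mu_g=1/\kappa$, and let $B\neq0$ be a partial isometry such that $B$ and
$B^\top$ both have kernels. Then \eqref{eq:KB} is
$(\sqrt\kappa,\sqrt\kappa,\kappa)$, whereas $K_f=K_g=K_B=\sqrt\kappa$. So the lower
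bound $L_B/\sqrt{\mu_f\mu_g}$ of \cite{ZHZ} can be attained only by matrices with
small nonzero singular values. For $\sigma\le1$ the gain persists if the zero
singular values are perturbed (Theorem~\ref{thm:robust}).

\item \emph{No growth condition.} Under (A1) alone the Lagrangian gap decays like
$1/N^2$ in the number $N$ of oracle calls, with the optimal dependence on
$\sigma\le1$ (Theorem~\ref{thm:convex} and Corollary~\ref{cor:convex}). Bounds
that do not involve $\sigma$ are of order $1/N$ \cite{CLO,OX}. For affine
constraints, rates of order $1/N^2$ were obtained by continuation in
\cite{ATPD,Ob}.

\item \emph{Randomized lower bounds.} Theorem~\ref{thm:main}(ii) needs no span
assumption. For the gradient counts, bounds of this order follow from
\cite{DEM,Shamir}; the new case is the count for $B$.
\end{itemize}

Section~\ref{sec:prelim} examines the growth condition. Section~\ref{sec:flow}
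treats the flow and Section~\ref{sec:scheme} its discretization. The lifted system
is analyzed in Section~\ref{sec:lift}, and the lower bounds are proved in
Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}
This section introduces the energy in which errors are measured and relates (A2)
to earlier hypotheses.

\subsection{Convex functions}
For an SPD matrix $M$ let $(x,y)_M=(Mx,y)$, with norm $\|\cdot\|_M$ and distance
$\dist_M$. The subscript is dropped when $M=I$. The Bregman divergence is
$D_F(x,y)=F(x)-F(y)-(\nabla F(y),x-y)$. A convex function with $1$-Lipschitz
gradient satisfies \cite[Theorem~2.1.5]{Nesterov}
\begin{equation}\label{eq:smooth}
\tfrac12\|\nabla F(x)-\nabla F(y)\|^2\le D_F(x,y)\le\tfrac12\|x-y\|^2 .
\end{equation}
Inserting both bounds in the identity
\[
D_F(x',y)=D_F(x,y)+(\nabla F(x)-\nabla F(y),x'-x)+D_F(x',x)
\]
gives
\begin{equation}\label{eq:sqrt}
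\sqrt{2D_F(x',y)}\le\sqrt{2D_F(x,y)}+\|x'-x\| .
\end{equation}

\subsection{The solution set and the energy}
The saddle points are the zeros of $\cA(x)=\nabla F(x)+\cN x$, so $X^*$ is closed.
For $x^*\in X^*$ define
\begin{equation}\label{eq:energy}
\cE(x)=D_F(x,x^*)+\tfrac12\|\cN(x-x^*)\|^2=D_{f_B}(u,u^*)+D_{g_B}(p,p^*).
\end{equation}

\begin{lemma}\label{lem:solutions}
Under {\rm(A1)}, $\nabla F(x^*)$ and $\cN x^*$ are the same for all $x^*\in X^*$.
The set $X^*$ is a product $U^*\times P^*$, and $D_F(\cdot,x^*)$ and $\cE$ do not
depend on the choice of $x^*$.
\end{lemma}
\begin{proof}
For $x_1,x_2\in X^*$, skew-symmetry gives
$(\nabla F(x_1)-\nabla F(x_2),x_1-x_2)=0$. The left side equals
$D_F(x_1,x_2)+D_F(x_2,x_1)$, so $\nabla F(x_1)=\nabla F(x_2)$ by
\eqref{eq:smooth}, and then $\cN x_1=\cN x_2$. Hence $X^*$ is described by the
equations $\nabla F(x)=\nabla F(x^*)$, $\cN x=\cN x^*$, which separate in $u$ and
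$p$. Finally, $D_F(\cdot,x^*)$ is the function $F-(\nabla F(x^*),\cdot)$ minus its
minimum value.
\end{proof}

With $M_\mu=\diag(\muV I,\muQ I)$, condition (A2) therefore reads
\begin{equation}\label{eq:growth}
\dist_{M_\mu}(x,X^*)^2\le2\cE(x)\qquad\text{for all }x .
\end{equation}

\subsection{The growth condition}
For linear systems, definiteness of $f_B$ and $g_B$ characterizes well-posedness
\cite{Zulehner}. Condition (A2) has a similar meaning.

\begin{proposition}
Under {\rm(A1)}, condition {\rm(A2)} holds for some $\muV,\muQ$ if and only if
there is a constant $C$ with $\dist(x,X^*)\le C\|\cA(x)\|$ for all $x$.
\end{proposition}
\begin{proof}
Since $\cA(x)=\nabla F(x)-\nabla F(x^*)+\cN(x-x^*)$, \eqref{eq:smooth} gives
\begin{equation}\label{eq:residual}
\|\cA(x)\|^2\le4\cE(x).
\end{equation}
So the error bound implies (A2). Conversely, let $x^*$ be nearest to $x$, and put
$d=\|x-x^*\|$ and $r=\|\cA(x)\|$. Then $D_F(x,x^*)\le(\cA(x),x-x^*)\le rd$ and
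\[
\tfrac12\|\cN(x-x^*)\|^2\le r^2+\|\nabla F(x)-\nabla F(x^*)\|^2\le r^2+2rd .
\]
By \eqref{eq:growth}, $\mu_{\min}d^2\le6rd+2r^2$, and so $d\le7r/\mu_{\min}$.
\end{proof}

\begin{remark}[Comparison with \cite{KB}]
Under \eqref{eq:delta}, $f_B$ is $\delta_f$-strongly convex. If $\nabla f$ takes
values in the range of $B^\top$ and $\ker B\ne\{0\}$, then $f$ is constant along
$\ker B$. In that case $\mu_f=0$ and $u^*+\ker B\subset U^*$, so the term
$\frac12\|B(u-u^*)\|^2$ alone gives growth with the smallest positive eigenvalue
of $B^\top B$. The same applies to $g$. Hence (A2) holds with $\muV=\delta_f$ and
$\muQ=\delta_g$, and \eqref{eq:KB} is the case $\sigma=0$ of \eqref{eq:K}.
\end{remark}

\begin{remark}[Comparison with \cite{CW}]
In the setting and notation of \cite[Theorem~4.6]{CW}, take
$T_{\mathcal U}=L_{f,\IV}\IV$ and $T_{\mathcal P}=L_{g_B,\IQ}\IQ$. Since
$L_{f,\IV}<2$ there, (A2) holds with constants for which
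\[
K_f^2=\frac{L_{f,\IV}}{\mu_{f,\IV}},\qquad
K_g^2=\frac{2L_{g_B,\IQ}}{\mu_{g_B,\IQ}},\qquad
K_B^2\le\frac{2L_S^2}{\mu_{f,\IV}\,\mu_{g_B,\IQ}} .
\]
The bound of that theorem, for each of the three oracles, is at best of order
\[
\kappa=\frac{\max\{L_S,L_{f,\IV},L_{g_B,\IQ}\}}{\min\{\mu_{f,\IV},\mu_{g_B,\IQ}\}} .
\]
In comparison, $K_f,K_g\le\sqrt{2\kappa}$ and $K_B\le\sqrt2\,\kappa$.
\end{remark}

\section{Accelerated Primal-Dual Flow}\label{sec:flow}
Here we show that a bound on the primal-dual gap controls $\cE$, and we derive such
a bound for the flow.

\subsection{A transformed test point}
For $z=(z_u,z_p)$ let
\begin{equation}\label{eq:gapdef}
\Gap(x,z)=\mathcal L(u,z_p)-\mathcal L(z_u,p)=F(x)-F(z)+(\cN z,x).
\end{equation}
The choice $z=x^*$ gives only $D_F(x,x^*)$. To obtain the rest of $\cE$, we choose
$z$ so that the transformed variables of \cite{CW} take their optimal values:
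\[
z_u+B^\top p=u^*+B^\top p^*,\qquad z_p-Bu=p^*-Bu^* .
\]

\begin{lemma}\label{lem:test}
Assume {\rm(A1)}. For $x^*\in X^*$ and $d=\cN^\top(x-x^*)$,
\begin{equation}\label{eq:test}
\Gap(x,x^*+d)\ge\cE(x)\ge\tfrac12\|d\|^2 .
\end{equation}
Consequently, if $0\prec M\preceq I$ and
\begin{equation}\label{eq:gap}
\Gap(x^+,z)\le\tfrac1{18}\|x^0-z\|_M^2\qquad\text{for all }z,
\end{equation}
then
\begin{equation}\label{eq:half}
\sqrt{2\cE(x^+)}\le\tfrac12\dist_M(x^0,X^*).
\end{equation}
\end{lemma}
\begin{proof}
Let $z=x^*+d$. By skew-symmetry and $\cN x^*=-\nabla F(x^*)$,
\[
(\cN z,x)=(\cN z,x-z)=-(\nabla F(x^*),x-z)+(\cN d,x-x^*).
\]
The last term is $\|d\|^2$, so $\Gap(x,z)=D_F(x,x^*)-D_F(z,x^*)+\|d\|^2$. Now
\eqref{eq:test} follows from $D_F(z,x^*)\le\frac12\|d\|^2$ and
$\|d\|=\|\cN(x-x^*)\|$.

For the second claim let $x^*$ be $M$-nearest to $x^0$, and put
$R=\|x^0-x^*\|_M$ and $s=\sqrt{2\cE(x^+)}$. Use \eqref{eq:test} with $x=x^+$. As
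$\|d\|_M\le\|d\|\le s$, we get $\frac12s^2\le\frac1{18}(R+s)^2$, that is,
$3s\le R+s$.
\end{proof}

\subsection{Lyapunov property}

\begin{theorem}\label{thm:flow}
Assume {\rm(A1)}. Let $(x,y)$ be continuous on $[0,18]$, be $C^1$ on $(0,18]$, and
solve \eqref{eq:flow}. Then $x^+=x(18)$ satisfies \eqref{eq:gap}. If {\rm(A2)}
holds and $M=M_\mu$, then $\dist_M(x^+,X^*)\le\frac12\dist_M(x^0,X^*)$.
\end{theorem}
\begin{proof}
Let $\Psi(t)=t\Gap(x,z)+\|y-z\|_M^2$. Since $tx'=y-x$ and
$(\cN y,y-z)=(\cN z,y)$,
\begin{align*}
\Psi'&=F(x)-F(z)+(\nabla F(x),y-x)+(\cN z,y)-(\nabla F(x)+\cN y,y-z)\\
&=-D_F(z,x)\le0 .
\end{align*}
Thus $\Psi(18)\le\Psi(0)$, which gives \eqref{eq:gap}. The last claim follows from
\eqref{eq:half} and \eqref{eq:growth}.
\end{proof}

\section{Multirate Primal-Dual Iterations}\label{sec:scheme}
We now construct an explicit discretization that satisfies \eqref{eq:gap} exactly.

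\subsection{One cycle}
Let $M=\diag(\IV,\IQ)$ be SPD, and let $\ell_f,\ell_g,\ell_B>0$ satisfy
\begin{equation}\label{eq:ell}
\begin{gathered}
D_f(u,u')\le\frac{\ell_f}2\|u-u'\|_{\IV}^2,\qquad
D_g(p,p')\le\frac{\ell_g}2\|p-p'\|_{\IQ}^2,\\
\|\IQ^{-1/2}B\IV^{-1/2}\|\le\ell_B .
\end{gathered}
\end{equation}
Set
\begin{equation}\label{eq:N}
N_f=\lceil9\sqrt{\ell_f}\,\rceil,\qquad N_g=\lceil9\sqrt{\ell_g}\,\rceil,\qquad
N_B=\lceil36\ell_B\rceil .
\end{equation}
Given $x^0=(u^0,p^0)$, we build a step function $y(t)=(v(t),q(t))$ on $(0,18]$
from three forces. Each force has its own grid.

\emph{The force of $f$.} For $0\le j\le N_f$ let $t_j=18(j/N_f)^2$. For $j\ge1$
let $h_j=t_j-t_{j-1}$, let $\bar v_j$ be the mean of $v$ on $(t_{j-1},t_j]$, and
let $u_j$ be its mean on $(0,t_j]$. Put $\bar v_0=u_0=u^0$. On $(t_{j-1},t_j]$
define
\[
G^f(t)=\nabla f(\hat u_j)+\frac1{h_j}\IV\big(v(t)-\bar v_{j-1}\big),\qquad
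\hat u_j=\frac{t_{j-1}u_{j-1}+h_j\bar v_{j-1}}{t_j}.
\]
Here $\hat u_j$ is the predicted point of Nesterov's method \cite{Nesterov}.

\emph{The force of $g$.} Define $G^g$ in the same way from $g$, $q$, $p^0$, $\IQ$
and $N_g$.

\emph{The force of $B$.} Let $h=18/N_B$, let $\bar y_j$ be the mean of $y$ on
$((j-1)h,jh]$, and put $\bar y_0=\bar y_{-1}=x^0$. On $((j-1)h,jh]$ define
\[
G^B(t)=\cN(2\bar y_{j-1}-\bar y_{j-2})+\frac1hM\big(y(t)-\bar y_{j-1}\big).
\]
The extrapolation is that of Popov \cite{Popov}; compare the overrelaxation in
\cite{CW}.

One \emph{cycle} with matrix $M$ is the map $x^0\mapsto x^+$ given by
\begin{equation}\label{eq:cycle}
\begin{pmatrix}G^f(t)\\ G^g(t)\end{pmatrix}+G^B(t)=0\quad(0<t\le18),\qquad
x^+=\frac1{18}\int_0^{18}y(t)\,dt .
\end{equation}
The scheme is explicit. The three grids together cut $(0,18]$ into at most
$N_f+N_g+N_B$ cells. On each cell, all quantities in \eqref{eq:cycle} other than
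$y(t)$ are known from earlier cells, and the coefficients of $v(t)$ and $q(t)$ are
positive multiples of $\IV$ and $\IQ$. These matrices are diagonal in all our
applications. A cycle evaluates $\nabla f$, $\nabla g$ and $\cN$ exactly $N_f$,
$N_g$ and $N_B$ times, respectively.

\subsection{Convergence analysis}
Each force can be estimated without reference to the other two. If $y$ has mean
$\bar y$ on an interval $J$, then Jensen's inequality gives, for any fixed
$y_-$ and $z$,
\begin{equation}\label{eq:jensen}
\begin{aligned}
\frac1{|J|}\int_J(y-y_-,y-z)_M\,dt&\ge(\bar y-y_-,\bar y-z)_M\\
&=\tfrac12\|\bar y-z\|_M^2-\tfrac12\|y_--z\|_M^2+\tfrac12\|\bar y-y_-\|_M^2 .
\end{aligned}
\end{equation}
The same holds with $\IV$ or $\IQ$ in place of $M$.

\begin{lemma}\label{lem:f}
For every $z_u\in\mathbb R^m$,
\[
\int_0^{18}(G^f,v-z_u)\,dt\ge18\big(f(u^+)-f(z_u)\big)-\tfrac12\|u^0-z_u\|_{\IV}^2 .
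\]
The corresponding inequality holds for $G^g$.
\end{lemma}
\begin{proof}
From $t_ju_j=t_{j-1}u_{j-1}+h_j\bar v_j$ we get
$u_j-\hat u_j=(h_j/t_j)(\bar v_j-\bar v_{j-1})$ and
\[
h_j(\bar v_j-z_u)=t_j(u_j-\hat u_j)-t_{j-1}(u_{j-1}-\hat u_j)-h_j(z_u-\hat u_j).
\]
Pair this identity with $\nabla f(\hat u_j)$. Use \eqref{eq:ell} for the first
term and convexity for the other two. The values $f(\hat u_j)$ cancel, leaving
\[
h_j(\nabla f(\hat u_j),\bar v_j-z_u)\ge t_jf(u_j)-t_{j-1}f(u_{j-1})-h_jf(z_u)
-\frac{\ell_fh_j^2}{2t_j}\|\bar v_j-\bar v_{j-1}\|_{\IV}^2 .
\]
Here $h_j^2/t_j=18(2j-1)^2/(jN_f)^2\le72/N_f^2\le1/\ell_f$. So the last term is
absorbed when we add \eqref{eq:jensen} for $v$ on $(t_{j-1},t_j]$, with
$y_-=\bar v_{j-1}$. The remaining terms telescope, and $u_{N_f}=u^+$.
\end{proof}

\begin{lemma}\label{lem:B}
For every $z\in\mathbb R^{m+n}$,
\[
\int_0^{18}(G^B,y-z)\,dt\ge18(\cN z,x^+)-\tfrac12\|x^0-z\|_M^2 .
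\]
\end{lemma}
\begin{proof}
Since $h\ell_B\le\frac12$, for all vectors $a,a'$ we have
\begin{equation}\label{eq:cfl}
h|(\cN a,a')|\le\tfrac14\|a\|_M^2+\tfrac14\|a'\|_M^2 .
\end{equation}
Let $e_j=\bar y_j-z$, $d_j=\bar y_j-\bar y_{j-1}$ and
\[
\Phi_j=\tfrac12\|e_j\|_M^2-h(\cN d_j,e_j)+\tfrac14\|d_j\|_M^2 .
\]
Then $\Phi_j\ge0$ by \eqref{eq:cfl}, and $\Phi_0=\frac12\|x^0-z\|_M^2$. We have
$2\bar y_{j-1}-\bar y_{j-2}-z=e_j-d_j+d_{j-1}$. Skew-symmetry and
\eqref{eq:jensen} therefore give
\begin{align*}
&\int_{(j-1)h}^{jh}(G^B-\cN z,y-z)\,dt\\
&\qquad\ge h(\cN(d_{j-1}-d_j),e_j)+\tfrac12\|e_j\|_M^2-\tfrac12\|e_{j-1}\|_M^2
+\tfrac12\|d_j\|_M^2\\
&\qquad=\Phi_j-\Phi_{j-1}+\Big[h(\cN d_{j-1},d_j)+\tfrac14\|d_{j-1}\|_M^2
+\tfrac14\|d_j\|_M^2\Big].
\end{align*}
The bracket is nonnegative by \eqref{eq:cfl}. Sum over $j$ and use
$\int_0^{18}(\cN z,y-z)\,dt=18(\cN z,x^+)$.
\end{proof}

The two lemmas yield the discrete counterpart of Theorem~\ref{thm:flow}.

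\begin{theorem}\label{thm:gap}
Let $f,g$ be convex and differentiable, and let \eqref{eq:ell} hold. Then the
output of a cycle satisfies \eqref{eq:gap}. If {\rm(A1)} holds and $M\preceq I$,
it also satisfies \eqref{eq:half}.
\end{theorem}
\begin{proof}
Add the three inequalities of Lemmas~\ref{lem:f} and~\ref{lem:B}. By
\eqref{eq:cycle} the left sides sum to zero, so
$0\ge18\Gap(x^+,z)-\|x^0-z\|_M^2$. Then apply Lemma~\ref{lem:test}.
\end{proof}

\begin{corollary}\label{cor:plain}
Assume {\rm(A1)} and {\rm(A2)}. A cycle with $M=M_\mu$ and
\[
N_f=\lceil9K_f\rceil,\qquad N_g=\lceil9K_g\rceil,\qquad
N_B=\lceil36L_B/\sqrt{\muV\muQ}\,\rceil
\]
satisfies $\dist_{M_\mu}(x^+,X^*)\le\frac12\dist_{M_\mu}(x^0,X^*)$.
\end{corollary}
\begin{proof}
Condition \eqref{eq:ell} holds with $\ell_f=1/\muV$, $\ell_g=1/\muQ$ and
$\ell_B=L_B/\sqrt{\muV\muQ}$. Combine \eqref{eq:half} with \eqref{eq:growth}.
\end{proof}

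\section{Lifted Primal-Dual Iterations}\label{sec:lift}
In this section the cycle is applied to \eqref{eq:lift}, which reduces the number
of products with $B$. Bold letters refer to the lifted problem.

\subsection{The lifted system}
Let $\sigma>0$ and $w=(\xi,\eta)$, and take $\bx=(x,\sigma w)$ as the unknown. In
the primal variable $(u,\sigma\xi)$ and the dual variable $(p,\sigma\eta)$, problem
\eqref{eq:lift} has the form \eqref{eq:problem}, with
\[
\mathbf F(\bx)=F(x),\qquad
\mathbf B=\begin{pmatrix}0&\sigma^{-1}B\\ \sigma^{-1}B&-\sigma^{-2}B\end{pmatrix},
\qquad \bN\bx=\big(\cN w,\ \sigma^{-1}\cN(x-w)\big).
\]
One application of $\bN$ costs four products with $B$ or $B^\top$. The optimality
conditions are $\nabla F(x)+\cN w=0$ and $\cN w=\cN x$. By
Lemma~\ref{lem:solutions}, the solution set is
\[
\mathbf X^*=X^*\times\sigma W^*,\qquad W^*=x^*+\ker\cN\supset X^* .
\]
So the lifted problem satisfies (A1), with a different bound on the coupling. Its
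energy \eqref{eq:energy} is given by $2\bE(\bx)=a_1^2+a_2^2+a_3^2$, where
\[
a_1=\sqrt{2D_F(x,x^*)},\qquad a_2=\|\cN(w-x^*)\|,\qquad
a_3=\sigma^{-1}\|\cN(x-w)\| .
\]
The next lemma says that lifting preserves the growth in $x$ and produces growth
of order $\sigma^2$ in $w$.

\begin{lemma}\label{lem:lift}
Assume {\rm(A1)}.
\begin{itemize}
\item[(a)] If $\sigma\le1$, then $\cE(x)\le2\bE(\bx)$.
\item[(b)] Under {\rm(A3)}, $\sigma^2\dist(w,W^*)^2\le2\bE(\bx)$.
\item[(c)] Under {\rm(A2)} and {\rm(A3)}, $\dist_{M_\mu}(x,X^*)^2\le12\bE(\bx)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from $\|\cN(x-x^*)\|\le a_2+\sigma a_3$. Under (A3) we have
$\sigma\dist(y,\ker\cN)\le\|\cN y\|$ for all $y$. The choice $y=w-x^*$ gives (b).

The choice $y=x-w$ gives a point $x'$ with $\cN x'=\cN w$ and $\|x-x'\|\le a_3$.
By \eqref{eq:sqrt},
\[
\sqrt{2\cE(x')}\le\sqrt{2D_F(x',x^*)}+\|\cN(x'-x^*)\|\le a_1+a_3+a_2 .
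\]
Using \eqref{eq:growth} at $x'$ and $M_\mu\preceq I$, we obtain
$\dist_{M_\mu}(x,X^*)\le a_1+a_2+2a_3$. The Cauchy-Schwarz inequality gives (c).
\end{proof}

We use matrices $\bM=\theta\diag(\lambda_uI,\lambda_pI,I)$, whose blocks act on
$u$, $p$ and $\sigma w$. Suppose $\lambda:=\min\{\lambda_u,\lambda_p\}\le\sigma^2$.
The scaled coupling matrix in \eqref{eq:ell} is
\[
\frac1\theta\begin{pmatrix}0&B/(\sigma\sqrt{\lambda_p})\\
B/(\sigma\sqrt{\lambda_u})&0\end{pmatrix}
-\frac1\theta\begin{pmatrix}0&0\\0&B/\sigma^2\end{pmatrix},
\]
and each term has norm at most $L_B/(\theta\sigma\sqrt\lambda)$. Hence
\eqref{eq:ell} holds for the lifted problem with
\begin{equation}\label{eq:elllift}
\ell_f=\frac1{\theta\lambda_u},\qquad \ell_g=\frac1{\theta\lambda_p},\qquad
\ell_B=\frac{2L_B}{\theta\sigma\sqrt\lambda}.
\end{equation}
All cycles in this section on the lifted problem use these values.

\subsection{Linear convergence}

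\begin{theorem}\label{thm:lift}
Assume {\rm(A1)--(A3)} and $\sigma^2\ge\mu_{\max}$. Let $\bx^k$ be generated from
$\bx^0=(x^0,\sigma x^0)$ by cycles for the lifted problem with
$\bM=\frac17\diag(M_\mu,I)$. Then
\[
\rho_k^2=\dist_{M_\mu}(x^k,X^*)^2+\sigma^2\dist(w^k,W^*)^2
\]
satisfies $\rho_{k+1}\le\frac12\rho_k$, and each cycle has
\[
N_f\le\lceil24K_f\rceil,\qquad N_g\le\lceil24K_g\rceil,\qquad
N_B=\lceil504K_B\rceil .
\]
\end{theorem}
\begin{proof}
We have $\dist_{\bM}(\bx^k,\mathbf X^*)^2=\rho_k^2/7$. By
Lemma~\ref{lem:lift}(b),(c) and Theorem~\ref{thm:gap},
\[
\tfrac17\rho_{k+1}^2\le2\bE(\bx^{k+1})\le\tfrac14\cdot\tfrac17\rho_k^2 .
\]
The counts follow from \eqref{eq:N} and \eqref{eq:elllift} with $\theta=1/7$,
because $9\sqrt7<24$ and $K_B=L_B/(\sigma\sqrt{\mu_{\min}})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $\sigma^2\le\mu_{\max}$, then $K_B=L_B/\sqrt{\muV\muQ}$ and we iterate
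Corollary~\ref{cor:plain}. Otherwise we use Theorem~\ref{thm:lift} and
$X^*\subset W^*$. In both cases
\[
\mu_{\min}\dist(x^k,X^*)^2\le4^{-k}(\mu_{\max}+\sigma^2)\dist(x^0,X^*)^2 .\qedhere
\]
\end{proof}

\subsection{Nearly singular coupling}
An arbitrarily small perturbation of a singular matrix can destroy (A3). With a
proximal term for $w$, singular values well below $\sqrt{\muV\muQ}$ can be treated
as zero.

\begin{theorem}\label{thm:robust}
Assume {\rm(A1)}, {\rm(A2)} and $\mu_{\max}\le\sigma^2\le\min\{1,L_B^2\}$. Let
$\tau=1/100$, and suppose that $B$ has no singular value in
$(\tau\sqrt{\muV\muQ},\sigma)$. Given $x^0$, add
$\tau\sigma^2(\|\xi-u^0\|^2-\|\eta-p^0\|^2)$ to \eqref{eq:lift}, and run one cycle
from $\bx^0=(x^0,\sigma x^0)$ with $\bM=18\tau\diag(M_\mu,I)$. Then
\[
\cE(x^+)\le\tfrac49\,\cE(x^0),
\]
and the three oracle counts are $O(K_f)$, $O(K_g)$ and $O(K_B)$.
\end{theorem}
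\begin{proof}
The added terms have curvature $2\tau\le1$ in $\sigma w$. So \eqref{eq:elllift}
remains valid, with $\theta=18\tau$, and gives the counts. Let $\mathbf{Gap}$ and
$\bE$ refer to \eqref{eq:lift} without the added terms. Put
\[
\bM_1=\diag(M_\mu,I),\qquad s=\sqrt{2\bE(\bx^+)},\qquad
\omega=\sigma\|w^+-x^0\| .
\]
For $\bz=(z,\sigma z')$, the added terms change the gap by
$\tau\omega^2-\tau\sigma^2\|z'-x^0\|^2$. Theorem~\ref{thm:gap} therefore gives
\begin{equation}\label{eq:rob1}
\mathbf{Gap}(\bx^+,\bz)+\tau\omega^2\le2\tau\|\bx^0-\bz\|_{\bM_1}^2
\qquad\text{for all }\bz .
\end{equation}

Let $\Pi$ be the spectral projector of $\cN^\top\cN=\diag(B^\top B,BB^\top)$ for
the eigenvalues below $\sigma^2$. Then $\cN\Pi$ is the skew-symmetric matrix
formed from the part of $B$ with singular values at most $\tau\sqrt{\muV\muQ}$.
Hence, for all $a,a'$,
\begin{equation}\label{eq:rob2}
|(\cN\Pi a,a')|\le\tau\|a\|_{M_\mu}\|a'\|_{M_\mu},\qquad
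\sigma\|(I-\Pi)a\|\le\|\cN a\| .
\end{equation}
Let $x^*\in X^*$ be $M_\mu$-nearest to $x^0$, and let $e=x^0-x^*$. By
\eqref{eq:growth} and \eqref{eq:rob2},
\[
\rho^2:=\|e\|_{M_\mu}^2+\sigma^2\|(I-\Pi)e\|^2\le4\cE(x^0).
\]
With $\bx^*=(x^*,\sigma x^*)$, choose
\[
\bz=\bx^*+\bN^\top(\bx^+-\bx^*)+(0,\sigma\Pi e).
\]
The last summand does not affect $\mathbf F(\bz)$. So \eqref{eq:gapdef} and
\eqref{eq:test} give
\begin{equation}\label{eq:rob3}
\|\bx^0-\bz\|_{\bM_1}\le\rho+s,\qquad
\mathbf{Gap}(\bx^+,\bz)\ge\tfrac12s^2+(\cN\Pi e,x^+-w^+).
\end{equation}

To bound the cross term, let $\hat x\in X^*$ be $M_\mu$-nearest to $x^+$ and write
\[
x^+-w^+=(x^+-\hat x)-(w^+-x^0)+(\hat x-x^*)-e .
\]
The last two terms are orthogonal to $\cN\Pi e$, since $\hat x-x^*\in\ker\cN$ and
$\cN\Pi$ is skew-symmetric. By \eqref{eq:growth} and Lemma~\ref{lem:lift}(a),
$\|x^+-\hat x\|_{M_\mu}\le\sqrt2\,s$. Also $\|w^+-x^0\|_{M_\mu}\le\omega$, because
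$\mu_{\max}\le\sigma^2$. Now \eqref{eq:rob1}--\eqref{eq:rob3} yield
\[
\tfrac12s^2+\tau\omega^2\le2\tau(\rho+s)^2+\tau\rho(\sqrt2\,s+\omega)
\le5\tau(\rho^2+s^2)+\tau\omega^2 .
\]
For $\tau=1/100$ this says $9s^2\le\rho^2$. By Lemma~\ref{lem:lift}(a),
$\cE(x^+)\le s^2\le\frac49\cE(x^0)$.
\end{proof}

\subsection{Problems without growth}
We now drop (A2). The energy $\cE(x)$ still bounds the Lagrangian gap
$\mathcal L(u,p^*)-\mathcal L(u^*,p)=D_F(x,x^*)$, and by \eqref{eq:residual} it
bounds $\frac14\|\cA(x)\|^2$.

\begin{theorem}\label{thm:convex}
Assume {\rm(A1)} and {\rm(A3)} with $0\le\sigma\le1$. Let $0<\epsilon\le1$ and
$R=\dist(x^0,X^*)$. Without knowing $R$, one can compute $x$ with
$\cE(x)\le\epsilon R^2$ from $O(\epsilon^{-1/2})$ evaluations of $\nabla f$ and
$\nabla g$ and
\[
O\bigg(1+\frac{L_B}{\sqrt{\epsilon\max\{\epsilon,\sigma^2\}}}\bigg)
\]
products with $B$ or $B^\top$.
\end{theorem}
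\begin{proof}
If $\epsilon\ge\sigma^2$, one cycle for \eqref{eq:problem} with $M=\epsilon I$
suffices, by Theorem~\ref{thm:gap}.

Otherwise let $\lambda_k=2^{-k}\sigma^2$ and $w^0=x^0$. Let
$\bx^{k+1}=(x^{k+1},\sigma w^{k+1})$ be the output of a lifted cycle with
$\bM=\diag(\lambda_kI,\lambda_kI,I)$, started from $(x^0,\sigma w^k)$. Thus only
$w$ is carried from one cycle to the next. Put $r_k=\sigma^2\dist(w^k,W^*)^2$.
Then $r_0\le\lambda_0R^2$, and Lemma~\ref{lem:lift}(b) and \eqref{eq:half} give
\[
r_{k+1}\le2\bE(\bx^{k+1})\le\tfrac14(\lambda_kR^2+r_k).
\]
By induction, $r_k\le2\bE(\bx^k)\le\lambda_kR^2$ for $k\ge1$. So
$\cE(x^k)\le\lambda_kR^2$ by Lemma~\ref{lem:lift}(a). Stop at the first $k$ with
$\lambda_k\le\epsilon$. By \eqref{eq:elllift}, the cycle with index $j<k$ has
$N_f=N_g=\lceil9/\sqrt{\lambda_j}\,\rceil$ and
$N_B=\lceil72L_B/(\sigma\sqrt{\lambda_j})\rceil$. These numbers grow
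geometrically in $j$ and $\lambda_{k-1}>\epsilon$, which gives the stated totals.
\end{proof}

\section{Lower Complexity Bounds}\label{sec:lower}
This section proves Theorem~\ref{thm:main}(ii). The hard instances are versions of
the classical tridiagonal ones \cite{Nesterov}, with the shift replaced by a random
orthogonal matrix. Random rotations are also used against randomized algorithms in
\cite{DEM,Shamir}, and the conditioning step below is standard; see
\cite{Shamir}.

\subsection{Products with a random orthogonal matrix}
Let $Q$ be Haar distributed on the orthogonal group of $\mathbb R^n$, and let $b$
be a fixed unit vector. Fix $N\ge0$. For each $n$, consider a procedure that makes
$N$ adaptive products with $Q$ or $Q^\top$ and may use a random seed independent
of $Q$. A vector is \emph{known} at a given stage if it is a measurable function
of the seed and of the answers received so far. We write $o(1)$ for a quantity
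whose norm tends to zero in probability as $n\to\infty$.

\begin{lemma}\label{lem:chain}
If $z$ is known after $N$ products and $\|z\|\le1$, then $(z,Q^kb)=o(1)$ for every
fixed integer $k$ with $|k|>N$.
\end{lemma}
\begin{proof}
Each product reveals a pair $\psi_t=Q\phi_t$. In a forward step $\phi_t$ is the
query, and in a backward step $\psi_t$ is. After subtracting from each query the
part whose image is already known and normalizing, we may assume that
$\{\phi_t\}$ and $\{\psi_t\}$ are both orthonormal. A query that becomes zero is
replaced by any admissible one.

By invariance of the Haar measure, conditionally on the history before step $t$,
the matrix $Q$ is uniform among orthogonal matrices with $Q\phi_i=\psi_i$ for
$i<t$. The answer at step $t$ is thus uniform on the unit sphere of a known
subspace of dimension $n-t+1$. For every $a$ with $\|a\|\le1$ that is known before
this answer,
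\begin{equation}\label{eq:fresh}
\mathbb E\,(a,\text{answer at step }t)^2\le\frac1{n-t+1}.
\end{equation}

\emph{Step 1.} Let $V_t=\sum_{i\le t}\psi_i\phi_i^\top$, so that $V_0=0$ and
$\|V_t\|\le1$. In a forward step, \eqref{eq:fresh} gives $V_t\psi_t=o(1)$. Hence
$V_t^2=V_tV_{t-1}+o(1)$, and therefore $V_t^{t+1}=V_tV_{t-1}^t+o(1)$. In a
backward step, $\phi_t^\top V_t=o(1)$, and in the same way
$V_t^{t+1}=V_{t-1}^tV_t+o(1)$. In both cases
$\|V_t^{t+1}\|\le\|V_{t-1}^t\|+o(1)$. By induction, $V=V_N$ satisfies
$V^{N+1}=o(1)$.

\emph{Step 2.} Let $r$ be a known unit vector orthogonal to
$\phi_1,\dots,\phi_N$. We claim that $(z,Q^ir)=o(1)$ for each fixed $i\ge1$.
Continue the procedure with forward steps. Take $\phi_{N+1}=r$, and for $t>N$ let
$\phi_{t+1}$ be the normalized component of $\psi_t$ orthogonal to
$\phi_1,\dots,\phi_t$. By \eqref{eq:fresh}, $\phi_{t+1}=\psi_t+o(1)$. Thus
$Q^ir=\psi_{N+i}+o(1)$, and $(z,\psi_{N+i})=o(1)$ by \eqref{eq:fresh} again.

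\emph{Step 3.} Let $P$ be the orthogonal projector onto the span of
$\phi_1,\dots,\phi_N$. Then $V=QP$, and for $k\ge1$
\[
Q^kb=V^kb+\sum_{j=0}^{k-1}Q^{k-j}(I-P)V^jb .
\]
Each vector $(I-P)V^jb$ is known, has norm at most one, and is orthogonal to
$\phi_1,\dots,\phi_N$. For $k>N$, Steps 1 and 2 give $(z,Q^kb)=o(1)$. For $k<-N$,
apply this result to $Q^\top$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $y^*=\sum_{k\in\mathbb Z}c_kQ^kb$ for a fixed real sequence
$c\in\ell^1(\mathbb Z)$. If $y$ is known after $N$ products, then
\[
\|y^*\|^2=\sum_kc_k^2+o(1),\qquad \|y-y^*\|^2\ge\sum_{|k|>N}c_k^2-o(1).
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:chain} with $N=0$ and $z=b$ gives $(Q^jb,Q^kb)=\delta_{jk}+o(1)$.
Since $c\in\ell^1$, limits may be taken term by term, and the first claim follows.

The second claim is trivial on the event $\|y\|>2\|c\|_1$. Replacing $y$ by zero on
that event, we may assume $\|y\|\le2\|c\|_1$. Let $r=\sum_{|k|>N}c_kQ^kb$. Then
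$(y,r)=o(1)$ by Lemma~\ref{lem:chain}, while $(y^*,r)$ and $\|r\|^2$ both equal
$\sum_{|k|>N}c_k^2+o(1)$. Now use $\|y^*-y\|^2\ge2(y^*-y,r)-\|r\|^2$.
\end{proof}

\subsection{Hard saddle point systems}
Let $C_\pm=\frac12(I\pm Q)$ and $\Delta=C_-C_-^\top=\frac14(2I-Q-Q^\top)$. Then
$C_+C_+^\top=I-\Delta$, so $0\preceq\Delta\preceq I$. For $K>1$ and
$\gamma=(K-1)/(K+1)$, expansion of the product shows that
\[
H_K:=I-\Delta+K^2\Delta=(1-\gamma)^{-2}(I-\gamma Q)(I-\gamma Q^\top).
\]
Multiplying the two Neumann series gives
\begin{equation}\label{eq:inverse}
H_K^{-1}=\frac1K\sum_{k\in\mathbb Z}\gamma^{|k|}Q^k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume $K_i>2$. In all instances $x^0=0$.

\emph{The case $i=B$.} After exchanging $(u,f,B)$ and $(p,g,-B^\top)$ if
necessary, assume $\muV\le\muQ$. For $u=(u_1,u_2)\in\mathbb R^{2n}$ and
$p\in\mathbb R^n$ let
\[
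f(u)=\frac{\muV}2\|u_1\|^2+\frac12\|u_2\|^2,\quad
g(p)=\frac{\muQ}2\|p\|^2-(b,p),\quad
B=\begin{pmatrix}L_BC_-&\sigma C_+\end{pmatrix}.
\]
The spectrum of $BB^\top=L_B^2\Delta+\sigma^2(I-\Delta)$ lies in
$[\sigma^2,L_B^2]$, so (A1)--(A3) hold. The functions $f,g$ do not depend on $Q$.
A product with $B$ or $B^\top$ can be simulated by one product with $Q$ or
$Q^\top$. The output of the algorithm is therefore known after $N$ products.

The unique saddle point is given by
\[
u_1^*=-\frac{L_B}{\muV}C_-^\top p^*,\qquad u_2^*=-\sigma C_+^\top p^*,\qquad
(\muQ+\sigma^2)H_Kp^*=b,
\]
where
\[
K^2=\frac{\muQ+L_B^2/\muV}{\muQ+\sigma^2}\ge\frac{K_B^2}2>1 .
\]
By \eqref{eq:inverse}, each of $p^*,u_1^*,u_2^*$ has the form of
Lemma~\ref{lem:tail}. Up to constant factors, the coefficients are
$\gamma^{|k|}$ for $p^*$, and $\gamma^{|k|}\mp\gamma^{|k+1|}$ for $u_1^*$ and
$u_2^*$. Summing geometric series, the ratio $\sum_{|k|>N}c_k^2/\sum_kc_k^2$
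equals
\[
\frac{2\gamma^{2N+2}}{1+\gamma^2}\ \text{ for the first sequence},\qquad
\frac{(1+\gamma^2)\gamma^{2N}}2\ \text{ for the other two}.
\]
Both numbers are strictly larger than $\gamma^{2N+2}$. By Lemma~\ref{lem:tail},
the output satisfies $\|x-x^*\|>\gamma^{N+1}\|x^*\|$ with probability tending to
one as $n\to\infty$. The algorithm succeeds with probability at least $1/2$ for
every $Q$, so $\gamma^{N+1}<\epsilon$. Since $\ln(1/\gamma)\le2/(K-1)$,
\[
N+1\ge\frac{K-1}2\ln\frac1\epsilon\ge\frac{K_B-2}4\ln\frac1\epsilon .
\]

\emph{The cases $i=f$ and $i=g$.} By symmetry it is enough to treat $f$. Take
$K=K_f$, $B=0$, $g(p)=\frac12\|p\|^2$ and $f(u)=\frac{\muV}2(H_Ku,u)-(b,u)$. The
Hessian of $f$ has spectrum in $[\muV,1]$, so (A1)--(A3) hold. One gradient costs
two products with $Q$ or $Q^\top$. Here $p^*=0$, and $u^*$ has coefficients
proportional to $\gamma^{|k|}$. The argument above gives
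$2N+1\ge\frac12(K_f-1)\ln(1/\epsilon)$, which implies the claim.
\end{proof}

The same instances show that Theorem~\ref{thm:convex} is sharp.

\begin{corollary}\label{cor:convex}
Let $0<\epsilon\le1/8$. Suppose that, on every problem satisfying {\rm(A1)} and
{\rm(A3)}, a randomized algorithm returns $x$ with
$\cE(x)\le\epsilon\dist(x^0,X^*)^2$ with probability at least $1/2$. Then in the
worst case it needs at least $c\,\epsilon^{-1/2}-2$ evaluations of each gradient,
and at least $cL_B/\sqrt{\epsilon\max\{\epsilon,\sigma^2\}}-2$ products with $B$
or $B^\top$. Here $c>0$ is an absolute constant.
\end{corollary}
\begin{proof}
On problems that also satisfy (A2) with $\muV=\muQ=8\epsilon$, such an output has
$\dist(x,X^*)\le\frac12\dist(x^0,X^*)$ by \eqref{eq:growth}. Apply
Theorem~\ref{thm:main}(ii) with accuracy $1/2$.
\end{proof}

\section{Conclusion and Future Work}
Under quadratic growth of $f_B$ and $g_B$, the three numbers in \eqref{eq:K}
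describe the cost of solving \eqref{eq:problem} to high accuracy, for deterministic
and randomized methods alike. The factor $(\muV\muQ)^{-1/2}$ in the matrix-vector
count is necessary only when $B$ has nonzero singular values of order
$\sqrt{\mu_{\max}}$ or less. Otherwise the lifted system reduces it, with no inner
linear solves.

The methods need valid values of $\muV,\muQ,\sigma$ and $L_B$ as input. We do not
know whether all three bounds can be attained without this information. The
absolute constants have not been optimized, and the schemes have not been tested
numerically. It would also be useful to extend the lifting to nonsmooth terms and
to constraints, where \eqref{eq:sqrt} and \eqref{eq:test} are not available.

\end{document}
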